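# CM points in fibers of modular and Shimura parametrizations: a uniform bound and Geng's finiteness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng found thirteen elliptic curves whose Shimura parametrization has an identity fiber consisting entirely of CM points. He conjectured that his family contains only finitely many such curves. We prove this conjecture, with an explicit bound on the conductor. More generally, take any elliptic curve over $\mathbf Q$ of conductor $N=DM$ and any parametrization by $X_0^D(M)$. We show that CM points make up a proportion $O_\varepsilon(N^{-1/6+\varepsilon})$ of every fiber. The key is a bound for the CM part of a fiber that does not depend on the degree of the optimal parametrization. All results are unconditional and effective.

## 1. Introduction

Let $E/\mathbf Q$ be an elliptic curve of conductor $N$. Write $N=DM$, where $(D,M)=1$ and $D$ is a product of an even number of distinct primes. Let $X=X_0^D(M)$ be the associated Shimura curve and $J$ its Jacobian. We allow $D=1$, in which case $X=X_0(N)$.

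A *parametrization* is a map
$$\varphi:X\to E,\qquad \varphi(x)=\alpha([x]-\xi),$$
where $\alpha:J\to E$ is a nonzero homomorphism over $\mathbf Q$ and $\xi$ is a divisor of degree one on $X_{\overline{\mathbf Q}}$. It is *optimal* if $\ker\alpha$ is connected.

Call a point of $X$ *special* if it is a CM point or a cusp. For $P\in E(\overline{\mathbf Q})$ put
$$\operatorname{sp}(\varphi,P)=\sum_{\varphi(x)=P,\ x\text{ special}}e_x(\varphi),$$
where $e_x$ is the ramification index. The fiber over $P$ is entirely special exactly when $\operatorname{sp}(\varphi,P)=\deg\varphi$. Finally, put
$$V=\frac{M}{12}\prod_{p\mid D}(p-1)\prod_{p\mid M}\Bigl(1+\frac1p\Bigr).$$
This is the hyperbolic area of $X$ divided by $4\pi$.

### Previous results

Geng [Ge, Theorem 1.1] exhibits thirteen curves of rank two and conductor $N=pq<2000$ whose identity fiber on $X_0^{pq}(1)$ is entirely CM. Each gives a proof of the class number one theorem.

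He conjectures [Ge, Conjecture 6.1] that only finitely many curves satisfying his Assumption 3.2 have this property. That assumption requires conductor $pq$, a one-element isogeny class, analytic rank at least two, and a class number one field in which $p$ and $q$ are inert. As evidence, he shows that the degree is $\gg N^{7/6}/\log N$, while class number one points, Atkin–Lehner fixed points and ramification contribute only $O(N)$. The remaining CM points, which do occur in his examples, were not bounded.

Brunault [Bru] had earlier used the same lower bound for the degree to prove a finiteness theorem for fibers consisting of cusps.

For a *fixed* parametrization, only finitely many Heegner points have torsion image, by Nekovář–Schappacher [NS] and Khare–Rajan [KR]. Buium–Poonen [BP] extended this to CM points with image in a subgroup of finite rank. They also gave effective bounds for those CM points that are canonical lifts at a sufficiently large prime. I know of no earlier bound, uniform in $N$, for all the CM points of a fiber other than the trivial bound $\deg\varphi$.

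### New results

**Theorem 1.** Let $\varphi$ be optimal and let $\ell\ge5$ be any prime not dividing $N$. Then for every $P\in E(\overline{\mathbf Q})$,
$$\operatorname{sp}(\varphi,P)\le(\ell^2+3)\,V.$$
In particular, $\operatorname{sp}(\varphi,P)\ll N(\log N)^2\log\log N$ with an absolute constant.

**Theorem 2.**

(a) For every $\varepsilon>0$ there is an effective constant $C_\varepsilon$ with the following property. For every $E/\mathbf Q$, every factorization $N=DM$ as above, every parametrization $\varphi$ and every $P\in E(\overline{\mathbf Q})$,
$$\frac{\operatorname{sp}(\varphi,P)}{\deg\varphi}\le C_\varepsilon N^{-1/6+\varepsilon}.$$
Hence only finitely many elliptic curves over $\mathbf Q$ have a parametrization with an entirely special fiber.

(b) Suppose that $N=D=pq\ge20000$ and that $E$ is alone in its isogeny class. Then this ratio is less than $10^5N^{-1/6}\log N$, and no fiber is entirely CM if $N\ge10^{42}$.

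Thus **Geng's conjecture is true**. Moreover, the finiteness needs none of his four hypotheses, and it holds for all fibers and all the curves $X_0^D(M)$. The bound $10^{42}$ is too large for an exhaustive search, and I do not determine whether Geng's list is complete.

Theorem 1 also makes the finiteness theorems of [NS] and [KR] uniform.

**Theorem 3.** Let $\varphi$ and $\ell$ be as in Theorem 1, and put $B=10^7(\ell^2+3)V$.

(a) For every $P$, at most $B$ CM points of $X$ map into $P+E(\overline{\mathbf Q})_{\rm tors}$.

(b) Let $x\in X$ have CM by an order $\mathcal O$ of an imaginary quadratic field $K$, and suppose $h(\mathcal O)>B$. Then $\varphi(x^g)-\varphi(x)$ has infinite order for some $g\in\operatorname{Gal}(\overline{\mathbf Q}/K)$. If $\varphi$ is defined over $\mathbf Q$, then $\varphi(x)$ itself has infinite order.

### Method

We count the $\ell$-adic residue discs that contain a special point of the fiber. There are few supersingular discs, and few discs on which the map fails to be étale. In all remaining discs, the field of definition of $P$ forces the CM points to be quasi-canonical lifts of one common level. Their reductions then lie in a single fiber of one of two rational functions $G,R$ in characteristic $\ell$, each of degree $O(\ell^2V)$.

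The function $G$ handles canonical lifts. It is essentially the "reciprocity function mod $p$" of Buium–Poonen [BP], and the idea of using it is theirs. We construct it directly and show that it is nonconstant for every good prime $\ell\ge5$. The comparison with the degree in Section 5 follows [Bru] and [Ge].

## 2. Reduction modulo $\ell$

In Sections 2–4, $\varphi$ is optimal and $\ell\ge5$ is a prime not dividing $N$. Let $k=\overline{\mathbf F}_\ell$, let $W=W(k)$ with Frobenius automorphism $\sigma$, and let $K_0=W[1/\ell]$. Fix an embedding $\overline{\mathbf Q}\hookrightarrow\overline K_0$. A bar over a point, map or form denotes reduction.

### 2.1 Models

The curve $X$ has a smooth projective model over $\mathbf Z_\ell$, and $J$ and $E$ have good reduction. By F. K. Schmidt's theorem, $X_{\mathbf F_\ell}$ has a divisor of degree one, and it lifts to $\mathbf Z_\ell$ by Hensel's lemma.

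Changing $\xi$ only translates $\varphi$, and we shall prove Theorem 1 for all $P\in E(\overline K_0)$. So we may take $\xi$ to be this lift. Then $\varphi$ is a morphism of smooth curves over $\mathbf Z_\ell$.

Put $a=a_\ell(E)$, so that $\alpha\circ T_\ell=a\alpha$. If $T_\ell[x]=\sum_{i=0}^{\ell}[x_i]$, then
$$\sum_{i=0}^{\ell}\varphi(x_i)=a\,\varphi(x)+Q,\qquad Q:=\alpha\bigl(T_\ell\xi-(\ell+1)\xi\bigr).\tag{1}$$
The point $Q$ does not depend on $x$.

Choose a prime $r\ge5$ with $r\nmid N$ and $r\equiv2\pmod\ell$. Let $\pi:Y\to X$ be the cover obtained by adding a $\Gamma_1(r)$-structure. The curve $Y$ is smooth and projective over $\mathbf Z_\ell$, with geometrically connected fibers. Away from its cusps it is a fine moduli space of elliptic curves if $D=1$, and of abelian surfaces with quaternionic multiplication if $D>1$ [KM, Bu]. The degree $d=(r^2-1)/2$ of $\pi$ is prime to $\ell$.

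Let $g$ be the genus of $Y$, let $C$ be its divisor of cusps, and put $c=\deg C$. Set $\Phi=\varphi\circ\pi$ and $w=dV$. A point of $Y$ is special exactly when its image in $X$ is, and $Y$ has no elliptic points. Therefore
$$\operatorname{sp}(\Phi,P)=d\cdot\operatorname{sp}(\varphi,P),\qquad 2g-2+c=2w,\tag{2}$$
the second equality being Gauss–Bonnet.

Let $\omega$ be a Néron differential of $E$. Let $\eta\in H^0(Y_k,\Omega^1)$ be the reduction of $\Phi^*\omega$.

**Lemma 4.** We have $\eta\ne0$.

*Proof.* The sequence $0\to\ker\alpha\to J\to E\to0$ is an exact sequence of abelian varieties with good reduction. The absolute ramification index of $\mathbf Z_\ell$ is $1<\ell-1$. By Raynaud's theorem [BLR, §7.5, Theorem 4], the sequence of Néron models is therefore exact. So $\bar\alpha$ is smooth and $\bar\alpha^*\bar\omega\ne0$.

The Abel–Jacobi map induces an isomorphism on global $1$-forms in every characteristic, so $\bar\varphi^*\bar\omega\neq0$. Finally, $\bar\pi$ is separable because $\ell\nmid d$. ∎

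### 2.2 Serre–Tate theory

We use three standard facts. For elliptic curves, see [Ka, Theorems 1.2.1, 2.1, 3.7.1] and [KM, §§10.13, 12.4].

For $D>1$, the maximal order tensored with $\mathbf Z_\ell$ is $M_2(\mathbf Z_\ell)$. An idempotent in it cuts out, from the universal abelian surface, an $\ell$-divisible group of height two and dimension one. By the Serre–Tate theorem, the completed local rings of $Y_W$ are the universal deformation rings of this group. The local theory is thus the same as for elliptic curves; see [Bro] or [Mo].

Let $S\subset Y(k)$ be the set of supersingular points and put $s=\#S$. "Ordinary" means neither supersingular nor a cusp.

**(F1)** At an ordinary point $y\in Y(k)$, the completed local ring of $Y_W$ is $W[[t-1]]$, where $t$ is a Serre–Tate coordinate. At every CM point reducing to $y$, the value of $t$ is a root of unity of $\ell$-power order. The point $t=1$ is the canonical lift of $y$.

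**(F2)** There is a section $\beta$ of $\Omega^1_{Y_k}(C)^{\otimes(\ell-1)}$ with divisor $2S$ whose expansion at every ordinary point is $(dt/t)^{\ell-1}$.

Here $\beta$ is the square of the Hasse invariant, transported by the Kodaira–Spencer isomorphism. Its divisor is given by Igusa's theorem that the Hasse invariant has simple zeros. Its expansion is given by [Ka, Theorem 3.7.1]. Taking degrees and using (2), we get
$$s=(\ell-1)w.\tag{3}$$

**(F3)** Let $x\in Y(W)$ be a canonical lift. For $\zeta\in\mu_\ell$, let $x_\zeta$ be the point $t=\zeta$ of the same residue disc. Then
$$T_\ell[\pi(\sigma x)]=[\pi(\sigma^2x)]+\sum_{\zeta\in\mu_\ell}[\pi(x_\zeta)].$$

We recall why. Division by the connected part of the $\ell$-torsion lifts Frobenius, and it is $t\mapsto t^\ell$ in Serre–Tate coordinates. It therefore sends each $x_\zeta$ to the canonical lift $\sigma x$, and it sends $\sigma x$ to $\sigma^2x$. The latter accounts for the first term.

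The dual of the isogeny $x_\zeta\to\sigma x$ has étale kernel, and its target is the image of $x_\zeta$ under the diamond operator $\langle\ell\rangle$. These $\ell$ targets are distinct points of $Y$. So their kernels are the remaining $\ell$ subgroups in the definition of $T_\ell$. Finally, $\pi\circ\langle\ell\rangle=\pi$.

## 3. Two rational functions in characteristic $\ell$

Write $\theta=t\,d/dt$.

**Lemma 5.** There are nonconstant functions $R,G\in k(Y)$, regular at all ordinary points, with
$$\deg R\le2s,\qquad\deg G\le\ell s,$$
and with the following expansions. If $\eta=f\,dt/t$ at an ordinary point, where $f\in k[[t-1]]$, then
$$R=f^{\ell-1},\qquad G=\theta^{\ell-2}f.$$

*Proof.* **Construction.** Let $L/k(Y)$ be the Kummer extension obtained by adjoining a differential $\gamma$ with $\gamma^{\ell-1}=\beta$. It is tamely ramified, and its Galois group multiplies $\gamma$ by elements of $\mathbf F_\ell^\times$. Define a derivation $\Theta$ of $L$ by $dh=\Theta(h)\gamma$. Put
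$$\mathbf f=\eta/\gamma,\qquad R=\mathbf f^{\,\ell-1},\qquad G=\Theta^{\ell-2}\mathbf f.$$

Replacing $\gamma$ by $j\gamma$ with $j\in\mathbf F_\ell^\times$ multiplies both $\mathbf f$ and $\Theta$ by $j^{-1}$. This leaves $R$ and $G$ unchanged, so both lie in $k(Y)$. At an ordinary point, (F2) gives $\gamma=j\,dt/t$ for some $j\in\mathbf F_\ell^\times$. This proves the expansions and the regularity.

**Poles.** At a cusp with uniformizer $u$, the differential $\gamma$ is a unit times $du/u$. So $\mathbf f$ is regular there and $\Theta$ preserves regularity. Hence $R$ and $G$ are regular at the cusps.

At a supersingular point with uniformizer $u$, extend the valuation $v$ to $L$, keeping $v(u)=1$. Then $\gamma=h\,du$ with $v(h)=2/(\ell-1)$, so $v(\mathbf f)\ge-2/(\ell-1)$. By tameness, $d/du$ lowers $v$ by at most $1$. Thus $\Theta=h^{-1}d/du$ lowers $v$ by at most $(\ell+1)/(\ell-1)$. Consequently
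$$v(R)\ge-2,\qquad v(G)\ge-\frac{2+(\ell-2)(\ell+1)}{\ell-1}=-\ell.$$
This gives the degree bounds.

**Nonconstancy.** By Lemma 4, $\eta$ has $2g-2\le2w$ zeros, counted with multiplicity. Since $\ell\ge5$, equation (3) gives $(\ell-2)s>2w$. So at some supersingular point the order $m$ of $\eta$ satisfies $0\le m\le\ell-3$. At that point,
$$v(R)=(\ell-1)m-2\equiv-(m+2)\not\equiv0\pmod\ell.$$
Hence $dR\ne0$, and $R$ is nonconstant.

It follows that $\theta f\neq0$ in the expansion at any ordinary point. In characteristic $\ell$ we have $\theta^\ell=\theta$. Therefore $\theta^2G=\theta^\ell f=\theta f\ne0$, and $G$ is nonconstant. ∎

The next lemma will let us evaluate $G$ in characteristic zero.

**Lemma 6.** Let $F\in K_0[[t-1]]$ converge on the disc $|t-1|<1$, and suppose $\theta F\in W[[t-1]]$. Let $f\in k[[t-1]]$ be the reduction of $\theta F$. Then
$$F(1)-\frac1\ell\sum_{\zeta\in\mu_\ell}F(\zeta)$$
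lies in $W$ and reduces to $(\theta^{\ell-2}f)(1)$.

*Proof.* We have $W[[t-1]]=\bigoplus_{j=0}^{\ell-1}\Lambda_j$, where $\Lambda_j=t^jW[[t^\ell-1]]$. The operator $\theta$ preserves $\Lambda_j$ and acts on $\Lambda_j/\ell\Lambda_j$ as multiplication by $j$. Since $\Lambda_j$ is $\ell$-adically complete, $\theta$ is bijective on $\Lambda_j$ for $j\ne0$.

Write $\theta F=\sum_j f_j$ with $f_j\in\Lambda_j$, and set
$$F_1=\sum_{j\ne0}\theta^{-1}f_j\in W[[t-1]],\qquad F_0=F-F_1.$$
Since $F_1$ has no component in $\Lambda_0$, we have $\sum_\zeta F_1(\zeta)=0$.

The series $\theta F_0=f_0$ is invariant under $t\mapsto\zeta t$, so $F_0(\zeta t)-F_0(t)$ is constant. Iterating $\ell$ times shows that this constant is zero. Thus $F_0(\zeta)=F_0(1)$ for all $\zeta\in\mu_\ell$.

The expression in the lemma therefore equals $F_1(1)\in W$. Modulo $\ell$,
$$F_1\equiv\sum_{j\neq0}j^{-1}f_j\equiv\sum_{j=0}^{\ell-1}j^{\ell-2}f_j\equiv\theta^{\ell-2}f.\qquad∎$$

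## 4. Proof of Theorem 1

Fix $P\in E(\overline K_0)$. Let $\Sigma\subset Y(k)$ be the set of reductions of the special points of $\Phi^{-1}(P)$. Let $\Sigma^\circ\subset\Sigma$ consist of the ordinary points at which $\eta$ does not vanish.

**Proposition 7.** One of the functions $R,G$ is constant on $\Sigma^\circ$. Hence $\#\Sigma^\circ\le\ell s$.

*Proof.* The second assertion follows from the first and Lemma 5.

Write the completed local ring of $E_W$ at $\bar P$ as $W[[z]]$, with $z$ scaled so that $\bar\omega=(1+O(z))\,dz$. Let $y\in\Sigma^\circ$, and let $x$ be a CM point reducing to $y$ with $\Phi(x)=P$. On the residue disc of $y$, write
$$z\circ\Phi=\sum_{i\ge0}b_i(t-1)^i,\qquad b_i\in W,\quad \bar b_0=0.$$
If $\eta=f\,dt/t$, then $\bar b_1=f(1)\ne0$. So $\Phi$ induces an isomorphism $W[[z]]\cong W[[t-1]]$.

By (F1), $t(x)$ is a root of unity of some order $\ell^n$. The isomorphism gives
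$$K_0(z(P))=K_0(t(x))=K_0(\mu_{\ell^n}).$$
The fields $K_0(\mu_{\ell^n})$ for $n\ge0$ are distinct. Hence **$n$ depends only on $P$**, and not on $y$.

*Case $n=0$.* Here $x$ is the canonical lift of $y$, and $P\in E(K_0)$. Since $\Phi$ is defined over $\mathbf Z_\ell$, we have $\Phi(\sigma^ix)=\sigma^iP$. Combining (1) with (F3) gives
$$\sum_{\zeta\in\mu_\ell}\Phi(x_\zeta)=a\,\sigma P-\sigma^2P+Q.\tag{4}$$

Let $\log:E(\overline K_0)\to\overline K_0$ be the homomorphism extending the formal group logarithm attached to $\omega$. It exists because $E(k)$ is a torsion group. On the disc of $y$, the map $\Phi-P$ takes values in the formal group. So $F=\log\circ\,\Phi$ is given there by a convergent series in $K_0[[t-1]]$, and $dF=\Phi^*\omega$. In particular, $\theta F$ lies in $W[[t-1]]$ and reduces to $f$.

By Lemmas 5 and 6 and equation (4), $G(y)$ is the reduction of
$$\log P-\frac1\ell\log\bigl(a\,\sigma P-\sigma^2P+Q\bigr).$$
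This does not depend on $y$.

*Case $n\ge1$.* Fix a primitive $\ell^n$-th root of unity $\zeta_0$. Let $\tau\in\operatorname{Gal}(K_0(\zeta_0)/K_0)$ send $\zeta_0$ to $\zeta_0^{-1}$. Write $t(x)=\zeta=\zeta_0^{\,j}$ with $\ell\nmid j$. Then
$$z(P)-\tau z(P)=\sum_{i\ge1}b_i\bigl((\zeta-1)^i-(\zeta^{-1}-1)^i\bigr)=(\zeta-\zeta^{-1})(b_1+\epsilon),$$
where $|\epsilon|<1$. The quotient $(\zeta-\zeta^{-1})/(\zeta_0-\zeta_0^{-1})$ is a unit reducing to $j\in\mathbf F_\ell^\times$. Therefore $R(y)=\bar b_1^{\,\ell-1}$ is the reduction of
$$\left(\frac{z(P)-\tau z(P)}{\zeta_0-\zeta_0^{-1}}\right)^{\ell-1}.$$
This does not depend on $y$ either. ∎

We can now count. Let $y\in\Sigma$. By Weierstrass preparation, the number of points of $\Phi^{-1}(P)$ in the disc of $y$, counted with multiplicity, is the ramification index $e_y(\bar\Phi)$. This index is at most $1+\operatorname{ord}_y\eta$, whether the ramification is tame or wild. Hence
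$$\operatorname{sp}(\Phi,P)\le\sum_{y\in\Sigma}(1+\operatorname{ord}_y\eta)\le\#\Sigma+(2g-2).$$

A point of $\Sigma\setminus\Sigma^\circ$ is a cusp, a supersingular point or a zero of $\eta$. By Proposition 7,
$$\#\Sigma\le c+s+(2g-2)+\ell s.$$
Using (2) and (3), we obtain
$$\operatorname{sp}(\Phi,P)\le2(2g-2+c)+(\ell+1)s=4w+(\ell^2-1)w=(\ell^2+3)w.$$
Dividing by $d$ gives $\operatorname{sp}(\varphi,P)\le(\ell^2+3)V$.

For the last assertion, take the least prime $\ell\ge5$ not dividing $N$. Every prime in $[5,\ell)$ divides $N$, so $\ell\ll\log N$ by Chebyshev's estimate. Also $V\ll N\log\log N$ by Mertens' estimate. ∎

## 5. Proof of Theorem 2

Every parametrization is an optimal one followed by an isogeny $\lambda$. Each of its fibers is then a disjoint union of $\deg\lambda$ fibers of the optimal map, with the same multiplicities. So we may assume that $\varphi$ is optimal.

Let $\delta_{D,M}$ be the integer with $\alpha\alpha^\vee=[\delta_{D,M}]$. Since $\varphi_*\varphi^*=[\deg\varphi]$, we have $\deg\varphi=\delta_{D,M}$. Let $\Delta$ be the absolute value of the minimal discriminant of the $X_0(N)$-optimal curve in the isogeny class. Recall that $N\mid\Delta$. We use three known results.

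**(D1)** We have $\delta_{1,N}\gg_\varepsilon N^{1-\varepsilon}\Delta^{1/6}$, with an effective constant. If $N\ge20000$ is squarefree, then
$$\delta_{1,N}\ge\frac{N\Delta^{1/6}}{5350\log N}.$$
See Watkins [Wa, Lemma 2.1, §4, Theorem 5.1], who makes explicit the lower bound of [HL] for the symmetric square $L$-value.

**(D2)** For every factorization $N=DM$ as above, Pasten [Pa, Theorem 6.1] proves
$$\delta_{1,N}\le163^{\nu(D)}\,\delta_{D,M}\prod_{p\mid D}v_p(\Delta),$$
where $\nu(D)$ is the number of prime factors of $D$.

**(D3)** If $N=pq$ and $E$ is alone in its isogeny class, then
$$\delta_{1,N}=\delta_{N,1}\,v_p(\Delta)\,v_q(\Delta).$$
This is the Ribet–Takahashi formula [RT], in the form used in [Ge, (4.1)].

*Proof of (a).* Both $2^{\nu(D)}$ and $\prod_{p\mid D}v_p(\Delta)$ are at most the number of divisors of $\Delta$. Since $163<2^8$, the divisor bound gives
$$163^{\nu(D)}\prod_{p\mid D}v_p(\Delta)\ll_\varepsilon\Delta^\varepsilon.$$
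For $0<\varepsilon<1/6$, (D1) and (D2) now give
$$\deg\varphi\gg_\varepsilon N^{1-\varepsilon}\Delta^{1/6-\varepsilon}\ge N^{7/6-2\varepsilon}.$$
Theorem 1 gives $\operatorname{sp}(\varphi,P)\ll_\varepsilon N^{1+\varepsilon}$. Dividing and renaming $\varepsilon$ proves the inequality.

For an entirely special fiber the ratio equals $1$, so $N$ is effectively bounded. By Shafarevich's theorem there are only finitely many elliptic curves of bounded conductor.

*Proof of (b).* Say $p<q$. Since $N\ne35$, one of the primes $5,7$ does not divide $N$. Also $V<N/12$. Theorem 1 therefore gives
$$\operatorname{sp}(\varphi,P)<\tfrac{13}{3}N.$$

For every integer $e\ge1$,
$$\frac{p^{(e-1)/6}}{e}\ge\frac{2^{(e-1)/6}}{e}>\frac14.$$
Since $q>\sqrt{20000}>2^6$, we also have $q^{(e-1)/6}/e\ge2^{e-1}/e\ge1$. Apply these inequalities with $e=v_p(\Delta)$ and $e=v_q(\Delta)$ respectively. By (D1) and (D3),
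$$\deg\varphi\ge\frac{N\Delta^{1/6}}{5350\,v_p(\Delta)v_q(\Delta)\log N}>\frac{N^{7/6}}{21400\log N}.$$

Since $\frac{13}3\cdot21400<10^5$, the ratio is less than $10^5N^{-1/6}\log N$. This function is decreasing for $N\ge20000$. At $N=10^{42}$ it equals $0.42\log10<0.97$. ∎

## 6. Proof of Theorem 3

Here a point has CM by $\mathcal O$ if $\mathcal O$ is the endomorphism ring of the corresponding object with all its structure. By Shimura's reciprocity law, such a point generates over $K$ the ring class field of $\mathcal O$, which has degree $h(\mathcal O)$ over $K$.

Let $\mathcal H$ be the compositum of all ring class fields of all imaginary quadratic fields. Bounding torsion through the dihedral structure of ring class fields is a known idea; compare [NS] and [Ge, Lemma 4.2]. We need a uniform version.

**Lemma 8.** For every elliptic curve $E/\mathbf Q$,
$$\#E(\mathcal H)_{\rm tors}\le163\cdot240^2<10^7.$$

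*Proof.* The extension $\mathcal H/\mathbf Q$ is Galois. Let $\iota$ be complex conjugation, and let $\rho\in\operatorname{Gal}(\mathcal H/\mathbf Q)$. Then $\rho^2$ fixes every quadratic field. Hence $\iota\rho^2\iota^{-1}=\rho^{-2}$ on every ring class field, and so on $\mathcal H$. It follows that every abelian quotient of $\operatorname{Gal}(\mathcal H/\mathbf Q)$ has exponent dividing $4$.

For $b\ge1$, write $T=E(\mathcal H)[b]\cong\mathbf Z/n\times\mathbf Z/nm$. Then $E[n]\subset T$, so $\mu_n\subset\mathcal H$ by the Weil pairing. Thus $(\mathbf Z/n)^\times$ has exponent dividing $4$, which forces $n\mid240$.

The subgroup $nT$ is cyclic of order $m$ and stable under $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$. By the theorem of Mazur and Kenku on rational cyclic isogenies [Ma, Ke], $m\le163$. So $\#T\le163\cdot240^2$ for every $b$. ∎

*Proof of (a).* Suppose that CM points $x_0$ and $x$ both map into $P+E(\overline{\mathbf Q})_{\rm tors}$. Then
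$$\varphi(x)-\varphi(x_0)=\alpha([x]-[x_0])\in E(\mathcal H)_{\rm tors}.$$
Fix $x_0$. By Lemma 8, all such $x$ lie in fewer than $10^7$ fibers. Apply Theorem 1 to each fiber.

*Proof of (b).* The point $x$ has $h(\mathcal O)>B$ conjugates over $K$, all of them CM points. By (a), they cannot all map into $\varphi(x)+E(\overline{\mathbf Q})_{\rm tors}$. This proves the first assertion.

If $\varphi$ is defined over $\mathbf Q$ and $\varphi(x)$ were torsion, then every $\varphi(x^g)=\varphi(x)^g$ would be torsion. This contradicts the first assertion. ∎

## References

- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [BP] A. Buium, B. Poonen, *Relations among modular points on elliptic curves*, arXiv:0706.0566.
- [Bro] E. H. Brooks, *Shimura curves and special values of p-adic L-functions*, IMRN 2015, no. 12, 4177–4241.
- [Bru] F. Brunault, *Parametrizing elliptic curves by modular units*, arXiv:1504.00999.
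- [Bu] K. Buzzard, *Integral models of certain Shimura curves*, Duke Math. J. 87 (1997), 591–612.
- [Ge] J. Geng, *CM fibers of Shimura parametrizations and thirteen proofs of the class number one theorem*, arXiv:2610.16953.
- [HL] J. Hoffstein, P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994), 161–181.
- [Ka] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868, Springer, 1981, 138–202.
- [Ke] M. A. Kenku, *On the number of Q-isomorphism classes of elliptic curves in each Q-isogeny class*, J. Number Theory 15 (1982), 199–202.
- [KM] N. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton University Press, 1985.
- [KR] C. Khare, C. S. Rajan, *On Heegner points of large conductors*, arXiv:math/0012269.
- [Ma] B. Mazur, *Rational isogenies of prime degree*, Invent. Math. 44 (1978), 129–162.
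- [Mo] A. Mori, *Power series expansions of modular forms and their interpolation properties*, arXiv:math/0406388.
- [NS] J. Nekovář, N. Schappacher, *On the asymptotic behaviour of Heegner points*, Turkish J. Math. 23 (1999), 549–556.
- [Pa] H. Pasten, *Shimura curves and the abc conjecture*, J. Number Theory 254 (2024), 214–335; arXiv:1705.09251.
- [RT] K. Ribet, S. Takahashi, *Parametrizations of elliptic curves by Shimura curves and by classical modular curves*, Proc. Natl. Acad. Sci. USA 94 (1997), 11110–11114.
- [Wa] M. Watkins, *Explicit lower bounds on the modular degree of an elliptic curve*, arXiv:math/0408126.
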